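\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ngrad}{\overline{\nabla}}
\DeclareMathOperator{\divv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Nonlocal Wasserstein Distance: A Short Proof of the Local Limit}
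\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slep\v{c}ev and Warren compared the Wasserstein distance with the nonlocal Wasserstein distance of a jump kernel of range $\veps$, with errors of order $\sqrt{\veps}$. We give a short, self-contained proof of their theorem. The upper bound comes from three applications of one Cauchy--Schwarz estimate for random jumps. The lower bound comes from spreading each jump along its segment and applying Cauchy--Schwarz once more. The proof uses no Hamilton--Jacobi duality, and neither lower semicontinuity nor minimizers of the nonlocal action. The same estimates improve the rate to $\veps^{2/3}$ and remove the restriction to bounded supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

This paper compares two least-action distances between probability measures on $\R^d$. The first is the Wasserstein distance
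\[
W_2^2(\mu_0,\mu_1):=\min\left\{\E|X_1-X_0|^2 \,:\, X_0\sim\mu_0,\ X_1\sim\mu_1\right\},
\]
which Benamou and Brenier \cite{BB} identified as the least kinetic energy of a flow from $\mu_0$ to $\mu_1$. The second, due to Erbar \cite{Erbar}, moves mass by jumps. Given a radial kernel $\eta$ and a mean $\theta$, the quantity $\cW_{\eta,\theta}^2(\mu_0,\mu_1)$ is formally the infimum of
\[
\frac12\int_0^1\!\!\iint v_t(x,y)^2\,\theta(\rho_t(x),\rho_t(y))\,\eta(x-y)\,dx\,dy\,dt
\]
over curves from $\mu_0$ to $\mu_1$ that solve
\[
\partial_t\rho_t(x)+\int v_t(x,y)\,\theta(\rho_t(x),\rho_t(y))\,\eta(x-y)\,dy=0
\]
with $v_t$ antisymmetric. The precise version is Definition \ref{def:W}.

Slep\v{c}ev and Warren \cite{SW} proved that the second distance approaches the first when the jumps become short. To state their result, put
\[
\eta_\veps(z):=\veps^{-d}\eta(z/\veps),\qquad
\sigma^2:=\frac{M_2(\eta)}{2d}=\frac1{2d}\int|z|^2\eta(z)\,dz,\qquad
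D_\veps:=\sigma\veps\,\cW_{\eta_\veps,\theta},
\]
and $\beta:=\sqrt{d(d+1)}$. The upper bound needs a condition that allows mass to leave an atom:
\begin{equation}\label{H}\tag{H}
\kappa:=\theta(1,0)>0,\qquad\text{or}\qquad
\eta(z)\ge c|z|^{-d-\alpha}\ \text{ for }0<|z|\le\delta,\ \text{ with some }\alpha,c,\delta>0 .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 1.3]{SW}}]\label{thm:main}
Let $\eta$ and $\theta$ satisfy Assumptions \ref{as:eta} and \ref{as:theta}. Let $\veps\in(0,1]$ and $\mu_0,\mu_1\in\cP(\R^d)$.
\begin{enumerate}[(i)]
\item If \eqref{H} holds, then, with the explicit constant $C_{d,\theta,\eta}$ of \eqref{eq:C},
\[
D_\veps(\mu_0,\mu_1)\le(1+\sqrt\veps)^2\,W_2(\mu_0,\mu_1)+C_{d,\theta,\eta}\sqrt\veps .
\]
\item If $\mu_0$ and $\mu_1$ are supported in a common set of diameter at most $R$, then
\[
W_2^2(\mu_0,\mu_1)\le D_\veps^2(\mu_0,\mu_1)+\left(\tfrac12R^2+4\beta R\right)\veps^{2/3}.
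\]
\end{enumerate}
Consequently, if \eqref{H} holds and $Q\subset\R^d$ is compact, then $(\cP(Q),D_\veps)$ converges to $(\cP(Q),W_2)$ in the Gromov--Hausdorff sense as $\veps\to0$.
\end{thm}

This contains the theorem of \cite{SW}, where (ii) has $\sqrt\veps$ in place of $\veps^{2/3}$ and the first alternative in \eqref{H} also requires $\eta$ to be integrable. A different choice of parameters in the same proof gives a two-sided estimate without any condition on the supports. We do not claim that its exponent is optimal.

\begin{thm}\label{thm:rate}
Let Assumptions \ref{as:eta} and \ref{as:theta} hold, let $\veps>0$, and suppose that $W:=W_2(\mu_0,\mu_1)<\infty$. Then $D_\veps(\mu_0,\mu_1)\ge W-3(\beta\veps)^{2/3}W^{1/3}$. If \eqref{H} holds, then also
\[
D_\veps(\mu_0,\mu_1)\le W+31(\beta\veps)^{2/3}W^{1/3}+C_{d,\theta,\eta}\,\veps .
\]
\end{thm}

Every nonlocal curve that we construct is estimated by Lemma \ref{lem:jumps}. That lemma bounds the action by the second moment of a random weight attached to a random jump. Two applications give a coarse upper bound in Section \ref{sec:coarse}, and a third gives the sharp constant in Section \ref{sec:upper}. The lower bound, in Section \ref{sec:lower}, is independent of those two sections. Apart from elementary facts about couplings, the only result from transport theory that we quote is the Benamou--Brenier inequality, Fact \ref{fact:BB}.

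\subsection{Related work}

\subsubsection{The original proof}
In \cite{SW}, part (i) rests on a coarse bound built from curves in the two-point space, dyadic annuli, chains of balls, and a disintegration inequality. The last of these uses lower semicontinuity of the distance. Part (ii) uses a smoothed nonlocal distance, a duality inequality for nonlocal Hamilton--Jacobi subsolutions, and a Taylor expansion of mollified Hopf--Lax solutions. The recent account \cite{DGHH} sketches the same proof, and we know of no other. Here Section \ref{sec:coarse} replaces the first group of arguments, and Proposition \ref{prop:lower} replaces the second.

We keep three ideas of Slep\v{c}ev and Warren. One is smoothing by the Laplace kernel. Another is the kernel $\zeta$ of Section \ref{sec:upper}, which turns local flows into exact nonlocal ones. The third is the plan of combining a sharp bound between smoothed measures with a coarse bound for the cost of smoothing. We prove everything that we use about them.

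\subsubsection{Graph Wasserstein distances}
The discrete counterparts of $\cW_{\eta,\theta}$ were introduced in \cite{CHLZ,Maas,Mielke}. Their convergence to $W_2$ was proved by Gigli and Maas \cite{GM} for lattices and by Garc\'ia Trillos \cite{GT} for point clouds. The general method of mollifying a curve and comparing the two actions comes from those papers. Garc\'ia Trillos also uses the fact that a small ball behaves like a complete graph, which underlies our Lemma \ref{lem:bump}.

\subsubsection{Reconstruction of fluxes}
Spreading a nonlocal flux along line segments to obtain a local one is a known device. Esposito, Heinze and Schlichting \cite{EHS} use it for the local limit of upwind gradient flows; see also Hraivoronska and Tse \cite{HT} for flux reconstruction on tessellations. What we add is that, after convolution with the Laplace kernel, the reconstructed flux satisfies a pointwise bound with the asymptotically sharp constant.

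\section{Preliminaries}

\subsection{Wasserstein metric}
We consider $W_2$ on all of $\cP(\R^d)$, allowing the value $+\infty$. Absolutely continuous measures are identified with their densities.

\begin{fact}[Benamou--Brenier inequality]\label{fact:BB}
Let $(q_t)_{t\in[0,1]}$ be a narrowly continuous curve of positive probability densities, and let $J$ be a Borel vector field with $\partial_tq+\divv J=0$ in distributions on $(0,1)\times\R^d$. Then
\[
W_2^2(q_0,q_1)\le\int_0^1\!\!\int\frac{|J_t|^2}{q_t}\,dx\,dt .
\]
\end{fact}

See \cite{BB}. This form, which has no moment assumption, is immediate from \cite[Theorem 8.2.1]{AGS}.

\subsection{Nonlocal structure}
The following conditions are implied by Assumptions 2.1 and 2.2 of \cite{SW}, under which their theorem is stated.

\begin{assumption}[Kernel]\label{as:eta}
The function $\eta:(0,\infty)\to[0,\infty)$ is non-increasing, positive on $(0,1)$, zero on $(1,\infty)$, and continuous on $\{\eta>0\}$. Writing $\eta(z):=\eta(|z|)$ for $z\in\R^d$, we have $M_2(\eta)=\int|z|^2\eta(z)\,dz<\infty$.
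\end{assumption}

\begin{assumption}[Mean]\label{as:theta}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave, positively $1$-homogeneous and non-decreasing in each variable, and $\theta(1,1)=1$.
\end{assumption}

Since $\eta$ is radial,
\begin{equation}\label{eq:iso}
\int(w\cdot z)^2\eta(z)\,dz=2\sigma^2|w|^2\qquad(w\in\R^d).
\end{equation}
The estimates on $\theta$ that we need are
\begin{equation}\label{eq:theta}
\min(a,b)\le\theta(a,b)\le\frac{a+b}2,\qquad\theta(a,b)\ge\kappa a .
\end{equation}
The lower bounds follow from monotonicity and homogeneity. The upper bound follows from concavity, applied at the midpoint of $(a,b)$ and $(b,a)$.

\subsection{Action and nonlocal Wasserstein metric}
Let $G:=\{(x,y):x\ne y,\ \eta(x-y)>0\}$ and $\ngrad\phi(x,y):=\phi(y)-\phi(x)$. To $\rho\in\cP(\R^d)$ we associate the locally finite measures on $G$
\[
\rho^1:=\eta(x-y)\,\rho(dx)\,dy,\qquad\rho^2:=\eta(x-y)\,dx\,\rho(dy),\qquad
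\hat\rho:=\theta\Big(\frac{d\rho^1}{d\lambda},\frac{d\rho^2}{d\lambda}\Big)\lambda .
\]
Here $\lambda=\rho^1+\rho^2$; by homogeneity any other dominating measure gives the same $\hat\rho$. If $\rho$ has a density, then $\hat\rho$ has density $\theta(\rho(x),\rho(y))\eta(x-y)$. By \eqref{eq:theta}, every symmetric Borel function $F\ge0$ satisfies
\begin{equation}\label{eq:sym}
\iint F\,d\hat\rho\le\iint F(x,x+z)\,\eta(z)\,dz\,\rho(dx).
\end{equation}
The \emph{action} of a locally finite signed measure $\bv$ on $G$ is
\[
\cA(\rho,\bv):=\frac12\iint v^2\,d\hat\rho\quad\text{if }\bv=v\hat\rho,
\]
and $\cA(\rho,\bv):=+\infty$ if $\bv$ is not absolutely continuous with respect to $\hat\rho$. From \eqref{eq:sym} and Cauchy--Schwarz we get, as in \cite{Erbar},
\begin{equation}\label{eq:int}
\iint|x-y|^2\,d\hat\rho\le M_2(\eta),\qquad
\iint|x-y|\,d|\bv|\le\sqrt{2M_2(\eta)\cA(\rho,\bv)} .
\end{equation}

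\begin{defn}\label{def:W}
A narrowly continuous curve $(\rho_t)_{t\in[0,1]}$ in $\cP(\R^d)$ and a Borel family $(\bv_t)$ form an \emph{admissible pair} if $\int_0^1\cA(\rho_t,\bv_t)\,dt<\infty$ and, for every $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:nce}
\frac d{dt}\int\phi\,d\rho_t=\frac12\iint\ngrad\phi\,d\bv_t\qquad\text{in distributions on }(0,1).
\end{equation}
We let $\cW_{\eta,\theta}^2(\mu_0,\mu_1)$ be the infimum of $\int_0^1\cA(\rho_t,\bv_t)\,dt$ over admissible pairs with $\rho_0=\mu_0$ and $\rho_1=\mu_1$. The same definition applies with $\eta_\veps$ in place of $\eta$.
\end{defn}

\begin{rem}
This is the distance of \cite{Erbar,SW}; the flux $\mathbf j$ of \cite{SW} is $\bv/\eta$. Those papers use test functions of $(t,x)$. By \eqref{eq:int} this is equivalent to \eqref{eq:nce}, since sums of products $\chi(t)\phi(x)$ are dense in the $C^1$ norm. As in those papers, $\bv_t$ need not be antisymmetric.
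\end{rem}

By \eqref{eq:int}, the right side of \eqref{eq:nce} is integrable in time, so $t\mapsto\int\phi\,d\rho_t$ is absolutely continuous on $[0,1]$. A cutoff and dominated convergence extend \eqref{eq:nce} to all smooth, bounded, Lipschitz $\phi$.

Reversing time shows that $\cW_{\eta,\theta}$ is symmetric. Running two pairs of total actions $a^2$ and $b^2$ in succession, for times $\tau$ and $1-\tau$, costs $a^2/\tau+b^2/(1-\tau)$. Optimizing in $\tau$ gives the triangle inequality.

Finally, let $S(x):=x/\veps$. The map $S\times S$ sends $\eta_\veps(x-y)\rho(dx)\,dy$ to $\eta(x-y)(S_\#\rho)(dx)\,dy$. Hence $(\rho,\bv)\mapsto(S_\#\rho,(S\times S)_\#\bv)$ is an action-preserving bijection from admissible pairs for $\eta_\veps$ to admissible pairs for $\eta$. Therefore
\begin{equation}\label{eq:scale}
D_\veps(\mu_0,\mu_1)=\veps D_1(S_\#\mu_0,S_\#\mu_1),\qquad W_2(\mu_0,\mu_1)=\veps W_2(S_\#\mu_0,S_\#\mu_1).
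\end{equation}
It thus suffices to work with $\veps=1$. We write $\cW:=\cW_{\eta,\theta}$, so that $D_1=\sigma\cW$.

\subsection{Convolutions}
For $s>0$, let $K_s$ be the probability density proportional to $e^{-|x|/s}$. For all $x,z\in\R^d$,
\begin{align}
K_s(x+z)&\ge e^{-|z|/s}K_s(x),\label{eq:K1}\\
K_s(x+z)+K_s(x-z)&\le2\cosh(|z|/s)\,K_s(x).\label{eq:K2}
\end{align}
The first bound is the triangle inequality. For the second, take a unit vector $\be$ with $\be\cdot x=|x|$ and use $|x\pm z|\ge|x|\pm\be\cdot z$. In polar coordinates, $\int|x|^2K_s\,dx=s^2\,\Gamma(d+2)/\Gamma(d)=\beta^2s^2$. Adding independent noise therefore gives
\begin{equation}\label{eq:K3}
W_2(\mu,K_s*\mu)\le\beta s\qquad(\mu\in\cP(\R^d)).
\end{equation}

\section{A Coarse Upper Bound}\label{sec:coarse}

\subsection{Random jumps}
In the next lemma, one should think of mass being sent from $x_t$ to $y_t$ at the signed rate $g_t$.

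\begin{lemma}\label{lem:jumps}
Let $(\rho_t)_{t\in[0,1]}$ be narrowly continuous in $\cP(\R^d)$, and let $(\Omega,P)$ be a $\sigma$-finite measure space. For $t\in(0,1)$, let $(x_t,y_t):\Omega\to G$, $g_t:\Omega\to\R$ and $L_t\in(0,\infty)$ be given, measurably in $(t,\omega)$. Suppose that
\begin{enumerate}[(a)]
\item $\frac d{dt}\int\phi\,d\rho_t=\int g_t\,(\phi(y_t)-\phi(x_t))\,dP$ in distributions, for every $\phi\in C_c^\infty(\R^d)$;
\item $(x_t,y_t)_\#P\le L_t\,\hat\rho_t$.
\end{enumerate}
Then
\[
\cW^2(\rho_0,\rho_1)\le2\int_0^1L_t\int g_t^2\,dP\,dt .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite, and ignore the null set of times at which $g_t\notin L^2(P)$. By (b) and Cauchy--Schwarz,
\[
\xi\longmapsto2\int g_t\,\xi(x_t,y_t)\,dP
\]
is a linear functional on $L^2(\hat\rho_t)$ of norm at most $2\sqrt{L_t}\,\|g_t\|_{L^2(P)}$. Let $v_t\in L^2(\hat\rho_t)$ represent it, and put $\bv_t:=v_t\hat\rho_t$. The displayed formula shows that $\bv_t$ is measurable in $t$, and the norm bound gives $\cA(\rho_t,\bv_t)\le2L_t\int g_t^2\,dP$. By \eqref{eq:int} we may take $\xi=\ngrad\phi$, and then (a) becomes \eqref{eq:nce}.
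\end{proof}

\subsection{Moving a bump}
Let $m(u):=m(0)(1-|u|^2)_+^2$, normalized to be a probability density. Put $m_r:=r^{-d}m(\cdot/r)$ for $r>0$, and $m_0:=\delta_0$. The function $m$ is $C^1$, and $|\nabla m|^2/m\le16\,m(0)$ on the open unit ball. Thus
\[
I:=\int_{|u|<1}\Big(d+\frac{|\nabla m|}{m}\Big)^2m\,du\qquad\text{and}\qquad c_d:=2\,m(0)\,I
\]
are finite and depend only on $d$. A bump of small radius can be translated and dilated using jumps between two independent samples from it.

\begin{lemma}\label{lem:bump}
Let $X_0\sim\mu_0$ and $X_1\sim\mu_1$, with $\E|X_1-X_0|^2<\infty$. Let $r:[0,1]\to[0,\frac14]$ be continuous, and positive and $C^1$ on $(0,1)$. Then
\[
\cW^2(m_{r(0)}*\mu_0,\ m_{r(1)}*\mu_1)\le c_d\int_0^1\frac{\E\big(|X_1-X_0|+|\dot r|\big)^2}{r^{d+2}\,\eta(2r)}\,dt .
\]
\end{lemma}

\begin{proof}
Put $X_t:=(1-t)X_0+tX_1$. Let $U,U'$ have law $m$, with $U$, $U'$ and $(X_0,X_1)$ independent, and set
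\[
x_t:=X_t+r(t)U',\qquad y_t:=X_t+r(t)U .
\]
Their common law $\rho_t$ is narrowly continuous on $[0,1]$ and has the required endpoints. Let $0<t<1$. Given $(X_0,X_1)$, the points $x_t$ and $y_t$ are independent, each with density $b_t:=m_{r(t)}(\cdot-X_t)$. Define
\[
g_t:=\frac{\partial_tb_t}{b_t}(y_t)=-\frac1r\Big(d\,\dot r+(X_1-X_0+\dot rU)\cdot\frac{\nabla m}{m}(U)\Big).
\]
Since $|U|<1$, we have $\E g_t^2\le I\,r^{-2}\,\E(|X_1-X_0|+|\dot r|)^2$.

We check (a). The derivative $\partial_tb_t$ vanishes wherever $b_t$ does, so
\[
\frac d{dt}\int\phi\,d\rho_t=\E\int\phi\,\partial_tb_t\,dy=\E[g_t\phi(y_t)].
\]
The bound on $g_t$ justifies the differentiation. Moreover $\E[g_t\phi(x_t)]=0$, by conditional independence and $\int\partial_tb_t\,dy=0$. This proves (a).

We check (b). The pair $(x_t,y_t)$ has density $\E[b_t(x)b_t(y)]$, which vanishes unless $|x-y|<2r$. Bounding either factor by $m(0)r^{-d}$ and using \eqref{eq:theta} gives
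\[
\E[b_t(x)b_t(y)]\le\frac{m(0)}{r^d}\min(\rho_t(x),\rho_t(y))\,\mathbf 1_{|x-y|<2r}
\le\frac{m(0)}{r^d\eta(2r)}\,\theta(\rho_t(x),\rho_t(y))\,\eta(x-y).
\]
Now apply Lemma \ref{lem:jumps} with $L_t=m(0)/(r^d\eta(2r))$.
\end{proof}

\subsection{A global bound}
Assume \eqref{H}. In its first case put $r_0:=\frac14$. In its second case, where necessarily $\delta\le1$, put $r_0:=\delta/4$. Define
\[
C_0^2:=\begin{cases}\dfrac{8\,m(0)}{\kappa\,r_0^d\,\eta(r_0)}&\text{in the first case},\\[3mm]
\dfrac{2^{d+2}c_d}{\alpha^2c}&\text{in the second case},\end{cases}
\qquad\qquad C_1^2:=\frac{c_d}{r_0^{d+2}\eta(2r_0)} .
\]

\begin{prop}\label{prop:coarse}
If \eqref{H} holds, then $\cW(\mu,\nu)\le2C_0+C_1W_2(\mu,\nu)$ for all $\mu,\nu\in\cP(\R^d)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:bump}, with $r\equiv r_0$ and an optimal coupling, gives $\cW(m_{r_0}*\mu,m_{r_0}*\nu)\le C_1W_2(\mu,\nu)$. By the triangle inequality it remains to show that $\cW(\mu,m_{r_0}*\mu)\le C_0$ for every $\mu$.

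In the second case of \eqref{H}, use Lemma \ref{lem:bump} with $X_1=X_0\sim\mu$ and $r(t)=r_0t^{2/\alpha}$. Then
\[
\frac{\dot r^2}{r^{d+2}\eta(2r)}\le\frac4{\alpha^2t^2}\cdot\frac{2^d(2r)^\alpha}{c}=\frac{2^{d+2}(2r_0)^\alpha}{\alpha^2c}\le\frac{2^{d+2}}{\alpha^2c},
\]
as required.

In the first case, take independent $X\sim\mu$ and $U\sim m$, and set
\[
\rho_t:=(1-t)^2\mu+(2t-t^2)\,m_{r_0}*\mu,\qquad(x_t,y_t):=(X,X+r_0U),\qquad g_t:=2(1-t).
\]
Condition (a) of Lemma \ref{lem:jumps} is immediate. By \eqref{eq:theta} we have $\hat\rho_t\ge\kappa(1-t)^2\eta(x-y)\,\mu(dx)\,dy$, while $(x_t,y_t)$ has law $m_{r_0}(y-x)\,\mu(dx)\,dy$. So (b) holds with
\[
L_t=\frac{m(0)}{\kappa(1-t)^2\,r_0^d\,\eta(r_0)},
\]
and $2L_tg_t^2=C_0^2$.
\end{proof}

\section{Nonlocalization and the Upper Bound}\label{sec:upper}

\subsection{Smoothed displacement interpolation}
Let $B_r$ be the ball of radius $r$ about the origin. Following \cite{SW}, define
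\[
\zeta(z):=\frac1{2\sigma^2}\int_0^1\mathbf 1_{B_r}(z)\,r\,\eta(r)\,dr .
\]
This function is even and supported in $\overline{B_1}$. Since $|B_r|=r|\partial B_r|/d$, its integral is $M_2(\eta)/(2\sigma^2d)=1$. For $\phi\in C_c^\infty(\R^d)$, the divergence theorem gives
\[
\int_{B_r}\nabla\phi(x+z)\,dz=\int_{\partial B_r}(\phi(x+z)-\phi(x))\,\frac zr\,d\mathcal H^{d-1}(z).
\]
Multiplying by $r\eta(r)/(2\sigma^2)$ and integrating in $r$, we obtain
\begin{equation}\label{eq:zeta}
\nabla(\zeta*\phi)(x)=\frac1{2\sigma^2}\int(\phi(x+z)-\phi(x))\,z\,\eta(z)\,dz .
\end{equation}
The integral converges absolutely because $M_2(\eta)<\infty$. Write $p_s:=\zeta*K_s$.

\begin{prop}\label{prop:sharp}
Suppose that $W:=W_2(\mu_0,\mu_1)<\infty$, and let $s:[0,1]\to(0,\infty)$ be absolutely continuous. Then
\[
D_1^2(p_{s(0)}*\mu_0,\ p_{s(1)}*\mu_1)\le\int_0^1e^{2/s(t)}\big(W^2+\beta^2\dot s(t)^2\big)\,dt .
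\]
\end{prop}

\begin{proof}
Take an optimal coupling $(X_0,X_1)$ and an independent $Z\sim K_1$, on a probability space with measure $\mathbb P$. Put
\[
Y_t:=(1-t)X_0+tX_1+s(t)Z .
\]
Since $Z$ is centered, $\E|\dot Y_t|^2=W^2+\beta^2\dot s(t)^2$. Let $q_t$ be the density of $Y_t$, and let $\rho_t:=\zeta*q_t$. We apply Lemma \ref{lem:jumps} with
\[
P:=\mathbb P\otimes\eta(z)\,dz,\qquad(x_t,y_t):=(Y_t,Y_t+z),\qquad g_t:=\frac{\dot Y_t\cdot z}{2\sigma^2}.
\]
Condition (a) follows from \eqref{eq:zeta}, because $\frac d{dt}\int\phi\,d\rho_t=\E[\dot Y_t\cdot\nabla(\zeta*\phi)(Y_t)]$.

For (b), note that $q_t$ is a mixture of translates of $K_{s(t)}$. By \eqref{eq:K1}, $q_t\ge e^{-2/s(t)}q_t(x)$ on the closed ball of radius $2$ about $x$. Hence, if $|x-y|\le1$, both $\rho_t(x)$ and $\rho_t(y)$ are at least $e^{-2/s(t)}q_t(x)$. By \eqref{eq:theta}, so is $\theta(\rho_t(x),\rho_t(y))$. Since $(x_t,y_t)_\#P$ has density $q_t(x)\eta(x-y)$, condition (b) holds with $L_t=e^{2/s(t)}$.

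Finally, \eqref{eq:iso} gives $2\int g_t^2\,dP=\sigma^{-2}\,\E|\dot Y_t|^2$.
\end{proof}

\subsection{The quantitative upper bound}
Assume \eqref{H}, and set
\begin{equation}\label{eq:C}
C_{d,\theta,\eta}:=2\sigma\big(2C_0+(1+\beta)C_1\big).
\end{equation}
By \eqref{eq:K3} and the support of $\zeta$, we have $W_2(\mu,p_s*\mu)\le\beta s+1$. Proposition \ref{prop:coarse} and the triangle inequality therefore give
\begin{equation}\label{eq:ends}
D_1(\mu_0,\mu_1)\le D_1(p_s*\mu_0,p_s*\mu_1)+C_{d,\theta,\eta}\,s\qquad(s\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $W_2(\mu_0,\mu_1)<\infty$. Proposition \ref{prop:sharp} with constant $s\ge1$, together with \eqref{eq:ends}, gives $D_1\le e^{1/s}W_2+C_{d,\theta,\eta}\,s$. By \eqref{eq:scale},
\[
D_\veps\le e^{1/s}W_2+C_{d,\theta,\eta}\,s\veps .
\]
Take $s=\veps^{-1/2}$, and use $e^a\le1+2a\le(1+a)^2$ for $a\in[0,1]$.
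\end{proof}

A non-constant $s$ is needed only for the improved rate.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
By \eqref{eq:scale} we may take $\veps=1$, and we may assume that $W>0$. Let
\[
s(t):=1+h\,(1-|2t-1|)^{2/3},\qquad h:=(W/\beta)^{2/3}.
\]
Then $s(0)=s(1)=1$, $\int_0^1s^{-1}dt\le3/h$, and $\int_0^1\dot s^2dt=\frac{16}3h^2$. For $s\ge1$ we have $e^{2/s}\le1+7/s$ and $e^{2/s}\le\frac{15}2$. Proposition \ref{prop:sharp} now gives
\[
D_1^2(p_1*\mu_0,p_1*\mu_1)\le W^2+\frac{21W^2}h+40\beta^2h^2=W^2+61\beta^{2/3}W^{4/3}\le\big(W+31\beta^{2/3}W^{1/3}\big)^2 .
\]
Conclude by \eqref{eq:ends} with $s=1$.
\end{proof}

\section{Localization and the Lower Bound}\label{sec:lower}

We now turn a nonlocal curve into a local one. Each jump is replaced by a flow along its segment, and the result is smoothed by $K_s$. Condition \eqref{H} is not needed for this.

\begin{prop}\label{prop:lower}
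For all $\mu_0,\mu_1\in\cP(\R^d)$ and $s>0$,
\[
W_2^2(K_s*\mu_0,K_s*\mu_1)\le\cosh(1/s)\,D_1^2(\mu_0,\mu_1).
\]
\end{prop}

\begin{proof}
Let $(\rho_t,\bv_t)$ be an admissible pair joining $\mu_0$ to $\mu_1$, with $\bv_t=v_t\hat\rho_t$ for a.e.\ $t$. The function
\[
k_{x,y}(w):=\int_0^1K_s\big(w-x-\tau(y-x)\big)\,d\tau
\]
is a bounded probability density in $w$, and it is symmetric in $x$ and $y$. Define
\[
q_t:=K_s*\rho_t,\qquad J_t(w):=\frac12\iint(y-x)\,k_{x,y}(w)\,d\bv_t(x,y).
\]
For $\phi\in C_c^\infty(\R^d)$, the fundamental theorem of calculus gives
\[
\ngrad(K_s*\phi)(x,y)=\int\nabla\phi(w)\cdot(y-x)\,k_{x,y}(w)\,dw .
\]
Testing \eqref{eq:nce} with $K_s*\phi$ thus yields $\partial_tq+\divv J=0$. Here \eqref{eq:int} justifies the use of Fubini's theorem.

Fix $t$, $w$ and a unit vector $\be$. By Cauchy--Schwarz,
\[
(\be\cdot J_t(w))^2\le\Big(\frac12\iint v_t^2\,k_{x,y}(w)\,d\hat\rho_t\Big)\Big(\frac12\iint(\be\cdot(y-x))^2k_{x,y}(w)\,d\hat\rho_t\Big).
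\]
Call the first factor $a_t(w)$, so that $\int a_t\,dw=\cA(\rho_t,\bv_t)$. By \eqref{eq:sym}, the second factor is at most
\[
\frac12\int\!\!\int_0^1\!\!\int(\be\cdot z)^2\,\eta(z)\,K_s(w-x-\tau z)\,dz\,d\tau\,\rho_t(dx).
\]
Average the integrand over $z$ and $-z$, and apply \eqref{eq:K2} with $|\tau z|\le1$, followed by \eqref{eq:iso}. This bounds the last expression by $\sigma^2\cosh(1/s)\,q_t(w)$. Choosing $\be$ parallel to $J_t(w)$, we obtain
\[
\frac{|J_t(w)|^2}{q_t(w)}\le\sigma^2\cosh(1/s)\,a_t(w).
\]
Integrate in $w$ and $t$, apply Fact \ref{fact:BB}, and take the infimum over admissible pairs.
\end{proof}

\begin{cor}\label{cor:lower}
If $W:=W_2(\mu_0,\mu_1)<\infty$, then for all $\veps,s>0$,
\[
W-D_\veps(\mu_0,\mu_1)\le\frac W{4s^2}+2\beta s\veps .
\]
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:lower} with \eqref{eq:K3}, \eqref{eq:scale} and the inequality $\cosh a\le e^{a^2/2}$. This gives
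\begin{equation}\label{eq:low}
W\le e^{1/(4s^2)}D_\veps(\mu_0,\mu_1)+2\beta s\veps .
\end{equation}
Multiply by $e^{-1/(4s^2)}$, which lies between $1-1/(4s^2)$ and $1$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:rate}]
For $W>0$, the choice $s=(W/(\beta\veps))^{1/3}$ in Corollary \ref{cor:lower} gives $W-D_\veps\le\frac94(\beta\veps)^{2/3}W^{1/3}$. This proves the lower bound in Theorem \ref{thm:rate}.

In Theorem \ref{thm:main}(ii) we have $W\le R$, and we may assume that $D_\veps<\infty$. The choice $s=\veps^{-1/3}$ gives
\[
W^2-D_\veps^2\le2W(W-D_\veps)\le2W\Big(\frac W4+2\beta\Big)\veps^{2/3}\le\left(\tfrac12R^2+4\beta R\right)\veps^{2/3}.
\]

Finally, assume \eqref{H} and let $Q$ be compact. On $\cP(Q)$, the distance $D_\veps$ is finite by part (i). It separates points, as one sees by letting $s\to0$ in \eqref{eq:low}. Parts (i) and (ii) show that $D_\veps-W_2\to0$ uniformly on $\cP(Q)\times\cP(Q)$. So the distortion of the identity map tends to zero, which proves Gromov--Hausdorff convergence.
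\end{proof}

\end{document}
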